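\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Wt}{\widetilde W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\defn}[1]{\textbf{\emph{#1}}}

\title{Sharp Time-Backlog Tradeoffs for the Variable-Processor Cup Game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{variable-processor cup game} models a scheduler that must keep $n$ tasks from falling behind while an adversary controls both the arriving work and the number of processors. Kuszmaul and Narayanan (ICALP, 2022) determined the optimal backlog $B(n,t)$ after $t$ rounds up to constant factors.

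This paper determines $B(n,t)$ up to a factor of $1+o(1)$. Whenever $t/\ln n\to\infty$, we show that $B(n,t)\sim n\beta(t/n^3)$ for an explicit function $\beta$. In particular,
\[
B(n,t)\sim\begin{cases}
(2/81)^{1/3}\,t^{1/3}\ln^{2/3}(n^3/t)&\text{if }\ln n\ll t\ll n^3,\\
n\,(1-\kappa e^{-3t/n^3})&\text{if }t\ge n^3/3,
\end{cases}
\]
where $\kappa\approx0.526$. We also find the sharp exponential rate at which the backlog approaches its supremum $n-1$. For $t=O(\ln n)$ there is a second limit curve. We give it in closed form for $t\le\frac54\ln n$, where $B(n,t)\sim t(1-n^{-1/t})$, and otherwise as a limit with a quantitative rate of convergence. The proofs rest on an exact duality between the cup game and the problem of cutting a concave function with lines.
\end{abstract}

\section{Introduction}

\paragraph{The classical cup game.}
In each round of the $p$-processor cup game, a \emph{filler} spreads $p$ units of water over $n$ cups, giving no cup more than one unit. An \emph{emptier} then takes up to one unit from each of $p$ cups. The cups stand for tasks, the water for unfinished work, and the emptier for a scheduler. The \emph{backlog} is the largest fill of a cup. The game goes back to Liu~\cite{Liu}. For any fixed $p$, the greedy emptier, who always serves the fullest cups, keeps the backlog at $O(\log n)$~\cite{DS,Adler,K20}.

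\paragraph{The variable-processor cup game.}
Kuszmaul and Westover~\cite{KW} let the filler choose a new $p$ in every round, and showed that the optimal backlog in long games then rises to $\Theta(n)$. Write $B(n,t)$ for the optimal backlog after $t$ rounds. Kuszmaul and Narayanan~\cite{KN} proved that greedy emptying is optimal and that
\[
B(n,t)=\Theta\big(t^{1/3}\log^{2/3}(n^3/t+1)\big)\qquad(\log n<t\le n^3),
\]
with $B(n,t)=\Theta(t)$ below this range and $B(n,t)=\Theta(n)$ above it.

Both sides of their proof lose constant factors, and a constant factor in backlog can matter a great deal in time. For example, their filler reaches backlog $(n-1)/2$ in $n^3$ rounds, but their theorem does not say whether $0.99n$ can be reached in polynomial time.

\paragraph{Our results.}
We remove the constant factors. For integers $a\ge1$ put
\[
g_a(u)=\frac1a-\frac1{a^3u}\qquad(u>0),
\]
and let $g$ be the least concave function lying above every $g_a$. Proposition~\ref{prop:g} lists its pieces explicitly. Define
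\begin{equation}\label{eq:beta}
q(\theta)=\frac23\int_0^1g(\theta s)\,ds+\frac13\int_0^1g(\theta/s^2)\,ds,
\qquad
\beta(\tau)=\inf_{\theta>0}\Big(\frac{2\tau}{\theta}+q(\theta)\Big).
\end{equation}
Throughout, $n\to\infty$, the length $t=t(n)$ is a positive integer, and $\sim$ means that the ratio tends to~$1$.

\begin{theorem}\label{thm:main}
If $t/\ln n\to\infty$, then $B(n,t)\sim n\beta(t/n^3)$. In particular, with the constant $\kappa\approx0.526$ of Proposition~\ref{prop:beta},
\[
B(n,t)\sim\begin{cases}
(2/81)^{1/3}\,t^{1/3}\ln^{2/3}(n^3/t)&\text{if }\ln n\ll t\ll n^3,\\
n\,(1-\kappa e^{-3t/n^3})&\text{if }t\ge n^3/3.
\end{cases}
\]
Moreover, if $t/n^3\to\infty$, then
\begin{equation}\label{eq:long}
n-1-B(n,t)=n\exp\big(-(3+o(1))\,t/n^3\big).
\end{equation}
\end{theorem}

Inverting the theorem gives the least number $T(n,b)$ of rounds in which the filler can force backlog~$b$.

\begin{corollary}
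If $\ln n\ll b\ll n$, then $T(n,b)\sim\frac92\,b^3/\ln^2(n/b)$. If $b/n$ tends to a limit in $(0,1)$, then $T(n,b)\sim n^3\beta^{-1}(b/n)$. If $0.9n\le b<n-1$, then
\[
T(n,b)\sim\frac{n^3}3\ln\frac{\kappa n}{n-1-b}.
\]
\end{corollary}

The remaining game lengths follow a different curve.

\begin{theorem}\label{thm:short}
There is a concave function $\gamma$ such that $B(n,t)\sim\gamma(t/\ln n)\ln n$ whenever $t=O(\ln n)$. It satisfies $\gamma(\alpha)=\alpha(1-e^{-1/\alpha})$ for $\alpha\le5/4$, and $\gamma(\alpha)\sim(2\alpha/9)^{1/3}$ as $\alpha\to\infty$.
\end{theorem}

We do not have a closed form for $\gamma(\alpha)$ when $\alpha>5/4$. Proposition~\ref{prop:limit} expresses it as a limit of optimization problems that do not involve $n$, with a bound on the error.

\paragraph{Related work.}
The closest precursor of~\cite{KN} and of our arguments is the study of maximum overhang by Paterson, Peres, Thorup, Winkler and Zwick~\cite{PPTWZ}. Our filler uses an integral version of their \emph{extreme moves}. Both~\cite{PPTWZ} and~\cite{KN} obtain cube-root bounds by comparing a potential that changes linearly in the size of a move with one that changes quadratically. Our upper bound is a localized, dual form of that comparison.

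Cube roots also arise in online carpooling~\cite{Ajtai,BPSS}. Sums of the $k$ largest coordinates, on which our duality is built, are tracked in~\cite{KW,BPSS}. The variant of the cup game that allows negative fills is essentially online proportional apportionment. For that problem, Cembrano, Correa, Griesbach and Verdugo~\cite{CCGV} found the optimal deviation $(n-1)/2$ when time is unlimited.

\paragraph{Techniques and paper outline.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains where \eqref{eq:beta} comes from. Section~\ref{sec:dual} shows that the game, read backwards in time, is a one-player problem about cutting a concave function. Section~\ref{sec:lower} constructs good sequences of cuts, and Section~\ref{sec:upper} matches them with a potential function. Section~\ref{sec:short} proves Theorem~\ref{thm:short}. The proofs use no earlier result on cup games.

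\section{Preliminaries}\label{sec:prelim}

A \defn{state} is a vector $x\in[0,\infty)^n$ of fills, where $n\ge2$. The game starts at $x=0$. In a \defn{round}, the filler adds an amount in $[0,1]$ to each cup, so that the total is a positive integer $p$. The emptier then subtracts $1$ from $p$ distinct cups, and negative fills are reset to $0$. Both players see the state. We let $B(n,t)$ be the value of $\max_ix_i$ after $t$ rounds of optimal play. A round with $p=n$ changes nothing, so $B(n,t)$ is nondecreasing in $t$. We write $[n]=\{1,\dots,n\}$ and $v_+=\max(v,0)$.

The next two propositions are calculus, and are proved in Appendix~\ref{sec:app}. Put $s_0=0$ and
\[
s_a=\frac{a^{-1}-(a+1)^{-1}}{2\,(a^{-3/2}-(a+1)^{-3/2})},\qquad
I_a=\Big[\frac{a^{-3/2}}{s_a},\frac{a^{-3/2}}{s_{a-1}}\Big]\qquad(a\ge1).
\]
Thus $I_1=[u_*,\infty)$, where $u_*=4-\sqrt2$. We call the interval between $I_{a+1}$ and $I_a$ a \defn{gap}. The ratio of its endpoints is $(1+1/a)^{3/2}<3$.

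\begin{proposition}\label{prop:g}
The function $g$ equals $g_a$ on $I_a$ and is affine on each gap. It is continuously differentiable and increasing, with values in $(0,1)$. Let $\sigma(u)=g(u)-ug'(u)$.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item On $I_a$ we have $a^2u\ge3/\sqrt2$, and also $a^2u\le3\sqrt2$ if $a\ge2$.
\item As $u\to0$, we have $\sigma(u)\sim ug'(u)\sim\sqrt{u/27}$.
\item Both $\sigma$ and $g'$ are positive, and their logarithms are Lipschitz functions of $\ln u$.
\item For all $u>0$ and all integers $a,b\ge1$, we have $\frac{a+b}2\,\sigma(u)\ge1-\sqrt{2g'(u)(1/a+1/b)}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:beta}
As $\theta\to0$, we have $q(\theta)\sim\sqrt{\theta/243}\,\ln(1/\theta)$. The function $\beta$ is concave and strictly increasing, and $\beta(\tau)\sim(2\tau/81)^{1/3}\ln^{2/3}(1/\tau)$ as $\tau\to0$. For $\tau\ge1/3$,
\[
\beta(\tau)=1-\kappa e^{-3\tau},\qquad\text{where}\quad
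\kappa=\frac2{3u_*}\exp\Big(\int_0^{u_*}(1-g(u))\,du-\frac56\Big).
\]
\end{proposition}

Let $\xi$ be a positive random variable with
\[
\Pr[\xi\le v]=\tfrac23v\quad(v\le1),\qquad\Pr[\xi>v]=\tfrac13v^{-1/2}\quad(v\ge1).
\]
Then $q(\theta)=\E g(\theta\xi)\ge g(\theta)/3$. We will charge a \defn{price} $\eta>0$ for each round, always linked to $\theta$ by $\theta=2/(\eta n^2)$. In these terms,
\begin{equation}\label{eq:price}
n\beta(t/n^3)=\inf_{\eta>0}\big(\eta t+nq(\theta)\big).
\end{equation}
The term $nq(\theta)$ decreases with $\eta$. By Proposition~\ref{prop:beta}, it is $O(\ln n)$ for each fixed $\eta$.

\section{Technical Overview}\label{sec:overview}

This section is informal and is not used in the proofs.

Start with the function $W(k)=\min(k,1)$ on $\{0,\dots,n\}$. A cut replaces $W$ by its minimum with a line, and earns the largest amount by which a value of $W$ falls. We show that $B(n,t)$ is, up to an additive $1$, the most that $t$ cuts can earn.

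\paragraph{Overview of the lower bound.}
Suppose that $W$ is locally a parabola with $W''=-\rho$. We can cut it in a staggered pattern, centering the cuts at multiples of an integer $a$. Each cut earns $\rho a^2$ and removes area $\rho a^3$. After paying $\eta$ per cut, the profit per unit of area is $g_a(\rho/\eta)$. Using two curvatures side by side raises this to the concave envelope $g(\rho/\eta)$.

We sweep the region below $W$ with parabolas through the origin, of decreasing curvature. Their apex first moves right at height $1$, and then moves down at $k=n$. The total area is about $n$, and the curvature at a random point of the region is distributed as $2\xi/n^2$. The total profit is therefore $nq(\theta)$, as in \eqref{eq:price}.

\paragraph{Overview of the upper bound.}
Let $D(z)=W(z)-zW'(z)$. The parabola through the origin that is tangent to $W$ at $z$ has curvature $2D(z)/z^2$. Our potential values the area near $z$ as though $W$ were this parabola. A narrow cut lowers the potential by a term linear in its depth plus a term quadratic in its depth. Proposition~\ref{prop:g}(d) says exactly that these two terms, together with the price $\eta$, pay for the cut. Adding a large multiple of $\eta$ to $D$ ensures that wide cuts are paid for as well. This addition is negligible when $\eta\to0$, which is the case when $t/\ln n\to\infty$.

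\section{The Cup Game Is Dual to a Cutting Problem}\label{sec:dual}

A \defn{profile} is a concave nondecreasing function $W:\{0,\dots,n\}\to[0,1]$ with $W(0)=0$. Let $W_0(k)=\min(k,1)$. A \defn{line} is an affine function $\ell$ with nonnegative slope and intercept. The \defn{cut} by $\ell$ replaces $W$ with the profile $\Wt=\min(W,\ell)$, and its \defn{depth} is $\max_k(W(k)-\Wt(k))$. Omitting cuts from a sequence does not reduce the depths of the others.

For integers $0\le k_1<k_2\le n$, the \defn{chord cut} over $[k_1,k_2]$ uses the line that agrees with $W$ at $k_1$ and $k_2$. It leaves $W(n)$ unchanged. A \defn{horizontal cut} uses a constant line $\ell=W(j)$.

Let $x\in[-1,\infty)^n$ have sorted coordinates $x_{(1)}\ge\dots\ge x_{(n)}$, and let $N_x(h)=|\{i:x_i>h\}|$. Define the Choquet integral
\begin{equation}\label{eq:pair}
\ip Wx=\sum_{i=1}^n\big(W(i)-W(i-1)\big)x_{(i)}=\int_{-1}^\infty W(N_x(h))\,dh-W(n).
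\end{equation}
The backlog is $\ip{W_0}x$. The weights $W(i)-W(i-1)$ are nonnegative and nonincreasing, so $\ip Wx$ is symmetric, convex and nondecreasing in $x$. For $x\ge0$ it is also nondecreasing in $W$.

Call a state \defn{compact} if some cup is empty and consecutive sorted fills differ by at most $1$.

\begin{lemma}\label{lem:filler}
For each state $x$ and each $k\in[n]$ the filler has a move, the \defn{$k$-move}, with the following property. Whatever the emptier does, the next state $x'$ satisfies
\[
\ip W{x'}+W(n)\ \ge\ \ip{\Wt}x+\Wt(n)+W(k)-\ell(k)
\]
for every profile $W$ and line $\ell$, where $\Wt=\min(W,\ell)$. If $k<n$ and the emptier is greedy, the move preserves compactness.
\end{lemma}

\begin{proof}
By continuity there is $\lambda\ge0$ with $\int_{\lambda-1}^\lambda N_x=k$. Call cup $i$ high if $x_i\ge\lambda$, and middle if $\lambda-1<x_i<\lambda$. Let there be $H$ high cups and $M$ middle cups. The filler adds $1$ to each high cup and raises each middle cup to $\lambda$. Since $k=H+\sum_{\text{middle}}(x_i-\lambda+1)$, the total added is the integer $p=2H+M-k$. It is positive, because $k\ge1$ forces $H+M\ge1$.

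The greedy emptier serves the high cups and $p-H$ middle cups. Let $y$ be the result before negative fills are reset. Then $N_y=k$ on the window $[\lambda-1,\lambda)$, and $N_y=N_x$ elsewhere. As $\ell$ is affine,
\[
\int_{\lambda-1}^\lambda W(N_y)=W(k)-\ell(k)+\int_{\lambda-1}^\lambda\ell(N_x)\ge W(k)-\ell(k)+\int_{\lambda-1}^\lambda\Wt(N_x).
\]
By \eqref{eq:pair}, the claimed inequality holds with $y$ in place of $x'$.

Suppose that the emptier instead serves a cup of fill $v$ and skips one of fill $v'>v$. The pair $(v,v'-1)$ is a convex combination of $(v-1,v')$ and $(v',v-1)$, so exchanging the two choices cannot increase $\ip W\cdot$. Hence $y$ minimizes $\ip W\cdot$ among all replies. Resetting negative fills can only increase it.

Finally, a state is compact exactly when $N_x(0)<n$ and $N_x$ takes each value in $[n-1]$ on a set of length at most $1$. In passing to $N_y$, only the set where the value is $k$ can grow. If $N_x=k$ somewhere outside the window, then $N_x=k$ throughout the window, since it is monotone and has mean $k$ there. In that case nothing changes. Otherwise the new set is the window itself.
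\end{proof}

\begin{lemma}\label{lem:emptier}
Suppose that a round against the greedy emptier takes $x$ to $x'$. For every profile $W$, there is a horizontal cut followed by a chord cut, of some depth $m$, whose result $\Wt$ satisfies $\ip W{x'}\le\ip\Wt x+m$.
\end{lemma}

\begin{proof}
Let $y$ be the result of the round before negative fills are reset. Let $V=\min(W,W(j))$, where $j=N_y(0)$. Then $\ip W{x'}=\ip Vy$.

Let $\lambda$ be the $p$-th largest fill after the filler's move. A served cup has $\lambda-1\le y_i\le x_i$, and any other cup has $x_i\le y_i\le\lambda$. Put $k_1=|\{i:y_i>\lambda\}|$ and $k_2=|\{i:y_i\ge\lambda-1\}|$. Some $y_i$ equals $\lambda-1$, so $k_1<k_2$. The inequalities for the $y_i$ give
\begin{align*}
&N_y(h)\le k_1\quad\text{and}\quad N_y(h)\le N_x(h)\le k_2&&\text{if }h\ge\lambda,\\
&N_x(h),\,N_y(h)\in[k_1,k_2]&&\text{if }\lambda-1\le h<\lambda,\\
&N_y(h)\ge k_2\quad\text{and}\quad N_y(h)\ge N_x(h)\ge k_1&&\text{if }h<\lambda-1.
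\end{align*}
Let $\Wt$ come from $V$ by the chord cut over $[k_1,k_2]$, which has slope $c$ and depth $m$, say. The function $f(k)=\Wt(k)-ck$ is nondecreasing on $[0,k_2]$ and nonincreasing on $[k_1,n]$. Therefore $f(N_y(h))\le f(N_x(h))$ for every $h$.

Since $\sum y_i=\sum x_i$, we have $\int_{-1}^\infty N_y=\int_{-1}^\infty N_x$, and so $\ip\Wt y\le\ip\Wt x$. The difference $V(N_y(h))-\Wt(N_y(h))$ is at most $m$ and vanishes outside $[\lambda-1,\lambda)$. Hence $\ip Vy\le\ip\Wt y+m$.
\end{proof}

Consider sequences that start from $W$ and consist of at most $t$ chord cuts and any number of horizontal cuts. Let $V_t(W)$ be the largest total depth of the chord cuts in such a sequence. Let $C(n,t)$ be the supremum of the total depth of at most $t$ arbitrary cuts, starting from $W_0$.

\begin{theorem}\label{thm:dual}
For every profile $W$, the filler can force $\ip Wx\ge V_t(W)$ after $t$ rounds, and the greedy emptier ensures $\ip Wx\le V_t(W)$. Against the greedy emptier, equality is attained at a compact state. In particular, $B(n,t)=V_t(W_0)$. Moreover,
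\[
C(n,t)-1\le B(n,t)\le C(n,t).
\]
\end{theorem}

\begin{proof}
For the emptier's guarantee, apply Lemma~\ref{lem:emptier} to the rounds from last to first, ending at the state $0$.

For the filler's guarantee, take an optimal sequence and go through its chord cuts from last to first. For each one, play the $k$-move for a point $k<n$ at which its depth is attained. Cuts of depth $0$ are skipped, and spare rounds are played with $p=n$. The inequalities of Lemma~\ref{lem:filler} telescope, because chord cuts preserve $W(n)$ and horizontal cuts do not increase $\ip Wx$.

The same argument for arbitrary cuts loses only the total decrease of $W(n)$, so $B\ge C-1$. Omitting the horizontal cuts from a sequence shows that $V_t(W_0)\le C$.
\end{proof}

\section{Lower Bounding Backlog}\label{sec:lower}

\subsection{Warmup: Approaching Backlog $n-1$ at the Optimal Rate}

We begin with a bound that holds for all $n$ and $t$ and proves half of \eqref{eq:long}. The strategy is Gauss--Seidel relaxation, with sweeps of varying lengths.

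\begin{theorem}\label{thm:warm}
For all $n$ and $t$, we have $B(n,t)\ge(n-1)\big(1-e^{-3(t-n)/n^3}\big)$.
\end{theorem}

\begin{proof}
Let $S(k)$ be the total fill of the $k$ fullest cups, and let $k<n$. Apply Lemma~\ref{lem:filler} to the profile $\min(\cdot,k)/k$ and its chord over $[k-1,k+1]$. It shows that the $k$-move makes $S(k)$ at least $\frac12(S(k-1)+S(k+1)+1)$. Taking instead any profile and a supporting line at $k$ shows that no $S(j)$ decreases.

Put $\bar S(k)=\sum_{i\le k}(n-i)$ and $d=\bar S-S$. Note that $d(n)\le d(n-1)$. Let $G_k$ be the linear map on $\mathbb R^{n-1}$ that replaces coordinate $k$ by the mean of its neighbors, where coordinate $0$ is read as $0$ and coordinate $n$ as coordinate $n-1$. This map has nonnegative entries, and after the $k$-move the new vector $d$ is at most $G_kd$. Initially $d=\bar S$.

The sweep $H_j=G_{n-1}\cdots G_j$ takes $n-j$ rounds. By induction on $k$, the vector $\bar S-H_j\bar S$ has $k$-th coordinate $1-2^{j-k-1}$ for $k\ge j$, and $0$ for $k<j$. Set $\pi_1=2(n-1)$, and $\pi_j=n-j-1$ for $2\le j<n$. The vector $F=\sum_j\pi_j(\bar S-H_j\bar S)$ satisfies
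\[
2F(k)-F(k-1)=\sum_{j\le k}\pi_j=2\bar S(k)-\bar S(k-1),
\]
so $F=\bar S$. Also $\sum_j\pi_j(n-j)=(n^3-n)/3$. By averaging, for every nonnegative row vector $v$ there is a $j$ with
\[
vH_j\bar S\le\big(1-3(n-j)/n^3\big)\,v\bar S.
\]
Start with $v=(1,0,\dots,0)$, and keep replacing $v$ by such a $vH_j$ while the total length stays at most $t$. The total length then exceeds $t-n$. Playing the chosen sweeps in reverse order gives $d(1)\le(n-1)e^{-3(t-n)/n^3}$.
\end{proof}

\subsection{The General Lower Bound}

For a function $P$ on $[0,n]$, the notation $W\ge P$ refers to integer points. The first lemma packs cuts into a thin strip below a parabola.

\begin{lemma}\label{lem:strip}
Let $P$ be concave, nondecreasing and differentiable on $[0,n]$, with $P''=-\rho<0$ on an open interval $I$. Let $P^*\ge0$ satisfy $0\le P-P^*\le H$, and put $R=\sqrt{2H/\rho}$. Fix an integer $a\ge1$. For each multiple $k$ of $a$ with $[k-R,k+R]\subset I$, let $d_k$ be the infimum of $P-P^*$ on $[k-R,k+R]$.

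If $W\ge P$ on $I$, then we can make at least $\sum_k\big(d_k/(\rho a^2)-2\big)$ successive cuts, each of depth at least $\rho a^2$. Their lines are at least $P^*$ everywhere and at least $P$ outside $I$.
\end{lemma}

\begin{proof}
For each $k$, and each integer $s\ge0$ with $s\equiv k/a\pmod2$ and $(s+2)\rho a^2/2\le d_k$, define
\[
\ell_{k,s}(z)=P(k)+P'(k)(z-k)-(s+2)\rho a^2/2.
\]
There are at least $d_k/(\rho a^2)-2$ choices of $s$. For $|z-k|\le R$ we have $\ell_{k,s}\ge P-d_k\ge P^*$. For $|z-k|\ge R$ the tangent at $k$ exceeds $P$ by at least $\rho R^2/2=H$, so $\ell_{k,s}\ge P$. In particular $\ell_{k,s}(0)\ge0$, and $\ell_{k,s}$ is a line.

Make the cuts in order of increasing $s$. Suppose that $(k',s')$ precedes $(k,s)$, and put $i=(k-k')/a$. Then $i^2+s-s'$ is a positive even integer, so
\[
\ell_{k',s'}(k)-\ell_{k,s}(k)=(i^2+s-s')\rho a^2/2\ge\rho a^2.
\]
The initial profile also exceeds $\ell_{k,s}$ by at least $\rho a^2$ at $k$. This proves the bound on the depth.
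\end{proof}

For $\rho>0$ put $w(\rho)=\min(n,\sqrt{2/\rho})$ and
\[
P_\rho(z)=\rho\int_0^{w(\rho)}\min(z,y)\,dy.
\]
This is a parabola up to its apex at $w(\rho)$, and is constant afterwards. We have $W_0\ge P_\rho$. The area $\mathcal A(\rho)=\int_0^nP_\rho$ equals $\rho n^3/3$ if $\rho\le2/n^2$, and $n-w(\rho)/3$ otherwise. That is,
\begin{equation}\label{eq:area}
\mathcal A(\rho)=n\Pr[2\xi/n^2\le\rho].
\end{equation}
The energy $\mathcal E(\rho)=\frac12\int_0^n(P_\rho')^2=\rho^2w(\rho)^3/6$ satisfies $d\mathcal E=\rho\,d\mathcal A$ in both ranges.

The next lemma passes from one parabola to another without using any intermediate curvature.

\begin{lemma}\label{lem:transition}
Fix $\mu>1$. Let $\mu\le\rho/\rho'\le3$ and $w=w(\rho)$, and let $a,a'\le\eps w$ be positive integers, where $\eps\le1$. Define $A$ and $A'$ by
\begin{equation}\label{eq:AA}
A+A'=\mathcal A(\rho)-\mathcal A(\rho'),\qquad\rho A+\rho'A'=\mathcal E(\rho)-\mathcal E(\rho').
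\end{equation}
From any profile that is at least $P_\rho$, we can reach one that is at least $P_{\rho'}$ by making at most $A/(\rho a^3)+A'/(\rho'a'^3)$ cuts, of total depth at least $(1-O_\mu(\sqrt\eps))(A/a+A'/a')$.
\end{lemma}

\begin{proof}
For $0\le x\le w$ let $v=v(x)=\min\big(n,\sqrt{(2-(\rho-\rho')x^2)/\rho'}\big)$, and put
\[
P^x(z)=\rho\int_0^x\min(z,y)\,dy+\rho'\int_x^v\min(z,y)\,dy.
\]
Then $v$ is nonincreasing with values in $[w,2w]$, and $P^w=P_\rho$ and $P^0=P_{\rho'}$. The second derivative of $P^x$ is $-\rho$ on $(0,x)$ and $-\rho'$ on $(x,v)$. For all but at most one $x$,
\[
\partial_xP^x(z)=(\rho-\rho')\Big(\min(z,x)-\mathbf 1_{v<n}\,\frac xv\min(z,v)\Big).
\]
As a function of $z$, this lies in $[0,(\rho-\rho')w]$, is $(\rho-\rho')$-Lipschitz, and vanishes on $(v,n]$.

We claim that
\begin{equation}\label{eq:swept}
A=\int_0^w\!\!\int_0^x\partial_xP^x\,dz\,dx,\qquad A'=\int_0^w\!\!\int_x^{v(x)}\partial_xP^x\,dz\,dx.
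\end{equation}
These two quantities clearly satisfy the first equation in \eqref{eq:AA}. Since $P^x(0)=(P^x)'(n)=0$, integration by parts shows that the energy of $P^x$ has derivative $-\int(P^x)''\,\partial_xP^x\,dz$. This gives the second equation. The range $w/3\le x\le2w/3$ in \eqref{eq:swept} now shows that $A,A'=\Omega_\mu(\rho w^3)$.

Decrease $x$ from $w$ to $0$ in $J=\lceil1/\eps\rceil$ equal steps. In a step from $x_1$ to $x_2$, the difference $d=P^{x_1}-P^{x_2}$ is at most $H=\rho w^2/J$ and is $(H/w)$-Lipschitz. Apply Lemma~\ref{lem:strip} with $P=P^{x_1}$ and $P^*=P^{x_2}$, first on $I=(0,x_1)$ with $(\rho,a)$, and then on $I'=(x_1,v(x_1))$ with $(\rho',a')$. The first application keeps the profile at least $P$ on $I'$, and both keep it at least $P^*$.

In both applications $R=O(\sqrt\eps\,w)$. Comparing $a\sum_kd_k$ with an integral, the number of cuts on $I$ is at least
\[
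\frac1{\rho a^3}\Big(\int_Id-O\big(H(R+a)+\rho a^2w\big)\Big),
\]
and similarly on $I'$. Over all $J$ steps, the error terms in parentheses add up to $O(\sqrt\eps\,\rho w^3)$. The integrals $\int_Id$ and $\int_{I'}d$ add up to $A$ and $A'$ with error $O(Hw)$, because $x$ and $v(x)$ move by $O(w)$ in total.

We thus obtain at least $(1-O_\mu(\sqrt\eps))A/(\rho a^3)$ cuts of depth at least $\rho a^2$, and likewise with primes. Omit any cuts in excess of $\lfloor A/(\rho a^3)\rfloor$ and $\lfloor A'/(\rho'a'^3)\rfloor$. Both ratios are $\Omega_\mu(\eps^{-3})$, so the rounding is absorbed in the error term.
\end{proof}

\begin{theorem}\label{thm:lower}
If $t/\ln n\to\infty$, then $B(n,t)\ge(1-o(1))\,n\beta(t/n^3)$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:warm} covers the case $t/n^3\to\infty$, since $\beta\le1$. Passing to subsequences, we may therefore assume that $t\le\tau_0n^3$ for a constant $\tau_0$. Fix a small $\delta>0$.

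\emph{Choosing the curvatures.} Choose a decreasing sequence $(u_j)_{j\in\mathbb Z}$ in $\bigcup_aI_a$, running from $\infty$ to $0$, with two properties. First, $\mu=\inf_ju_j/u_{j+1}>1$. Second, each interval $(u_{j+1},u_j)$ either is a gap or has endpoint ratio at most $1+\delta$. This is possible because only finitely many gaps have ratio above $1+\delta/4$.

Say $u_j\in I_{a_j}$. Let $r$ and $c$ be the piecewise linear interpolations of
\[
r(u_j)=1/a_j,\qquad c(u_j)=1/(a_j^3u_j).
\]
Then $r-c$ interpolates $g$, so $g/(1+\delta)\le r-c\le g$. Proposition~\ref{prop:g}(a) gives $c\le r/2$. Hence $c\le g$ and $r\le\min(1,2g)$.

\emph{Choosing the price.} The function $\theta\mapsto\frac\theta2\E c(\theta\xi)$ is continuous and tends to $0$ with $\theta$. It is at least $\frac13\int_0^\theta c\ge\frac13\ln(\theta/3)$, because $c(u)\ge1/u$ on $I_1$. So it equals $t/n^3$ for some $\theta\le3e^{3\tau_0}$. The corresponding price satisfies
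\begin{equation}\label{eq:tune}
\eta t=n\E c(\theta\xi)\le nq(\theta).
\end{equation}
If $\eta$ stayed above a positive constant along a subsequence, this would give $t=O(\ln n)$. Thus $\eta\to0$.

\emph{Making the cuts.} Let $U$ be a large constant, depending on $\delta$ and $\tau_0$. Go through the intervals $[u_{j+1},u_j]$ that meet $[\delta\theta,U]$, in order of increasing $j$. For each, apply Lemma~\ref{lem:transition} with $(\rho,\rho')=(\eta u_j,\eta u_{j+1})$ and $(a,a')=(a_j,a_{j+1})$. Here
\[
w^2=\frac2{\eta u_j}\min(1,u_j/\theta)\ge\frac{2\delta}{\eta u_j},
\]
while $a^2u_j$ and $a'^2u_j$ are $O(U)$ by Proposition~\ref{prop:g}(a). So a single $\eps=O(\sqrt{U\eta/\delta})=o(1)$ serves for all $j$.

By \eqref{eq:area}, \eqref{eq:AA} and $d\mathcal E=\rho\,d\mathcal A$, any function $f$ that is affine on $[u_{j+1},u_j]$ satisfies
\[
f(u_j)A+f(u_{j+1})A'=n\E\big[f(\theta\xi)\,\mathbf 1_{u_{j+1}<\theta\xi\le u_j}\big].
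\]
Taking $f=c$ and using \eqref{eq:tune}, we make at most $t$ cuts in total. Taking $f=r$, their total depth is at least $(1-o(1))\,n\E[r(\theta\xi)\mathbf 1_{\delta\theta\le\theta\xi\le U}]$.

The event $\xi<\delta$ contributes at most $2\delta g(\theta)\le6\delta q(\theta)$ to $\E r(\theta\xi)$. The event $\theta\xi>U$ contributes at most $\sqrt{\theta/U}$. This is at most $\delta q(\theta)$ for large $U$, since $q(\theta)=\Omega(\sqrt\theta)$ for bounded $\theta$. Also $n\E r(\theta\xi)\ge\eta t+(1-\delta)nq(\theta)$ by \eqref{eq:tune}. Using \eqref{eq:price}, we obtain
\[
C(n,t)\ge(1-8\delta-o(1))\big(\eta t+nq(\theta)\big)\ge(1-8\delta-o(1))\,n\beta(t/n^3).
\]
Finally, $B\ge C-1$ and $n\beta(t/n^3)=\Omega(t^{1/3})\to\infty$. Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Upper Bounding Backlog}\label{sec:upper}

By Theorem~\ref{thm:dual}, it suffices to consider chord cuts and horizontal cuts.

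\subsection{A Family of Potential Functions}

Extend each profile to $[0,\infty)$ so that it is affine between consecutive integers and constant after $n$. Let $D(z)=W(z)-zW'(z)$ be the intercept of the tangent at $z$. This is a nondecreasing step function with values in $[0,1]$, and it vanishes on $(0,1)$. Given a function $\Lambda(z,y)\ge0$ that is nondecreasing in each variable, define
\[
\Phi(W)=\int_1^\infty\frac{dz}{z^2}\int_0^{D(z)}\Lambda(\min(z,n),y)\,dy\ \ge0.
\]

\begin{lemma}\label{lem:potential}
Chord cuts and horizontal cuts do not increase $\Phi$. Suppose that a chord cut over $[k-a,k+b]$ has intercept $y$ and attains its depth $m>0$ at the integer $k$. Put $f_+=m(k+b)/b$ and $f_-=m(k-a)/a$. Then $f_-\le y\le1-f_+$, and the cut lowers $\Phi$ by at least
\begin{equation}\label{eq:drop}
\int_k^{k+b}\frac{dz}{z^2}\int_y^{y+f_+}\Lambda(z,v)\,dv-\int_{k-a}^k\frac{dz}{z^2}\int_{y-f_-}^y\Lambda(z,v)\,dv.
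\end{equation}
\end{lemma}

\begin{proof}
A cut of either kind, by a line $\ell$, replaces $D$ with the constant $y=\ell(0)$ on an interval $(k_1,k_2)$. Here $k_2=\infty$ for a horizontal cut. If $k_1=0$, then $y=0$ and $\Phi$ cannot increase. Otherwise,
\[
\int_{k_1}^{k_2}\frac{D(z)-y}{z^2}\,dz=-\Big[\frac{W(z)-\ell(z)}z\Big]_{k_1}^{k_2}=0.
\]
Choose $z_0$ such that, within $(k_1,k_2)$, we have $D\le y$ before $z_0$ and $D\ge y$ after it. On both sides of $z_0$, monotonicity gives
\[
\int_y^{D(z)}\Lambda(\min(z,n),v)\,dv\ge\Lambda(\min(z_0,n),y)\,(D(z)-y).
\]
Integrating against $dz/z^2$ proves the first claim.

For the second, first make the chord cuts over $[k-a,k]$ and $[k,k+b]$. They do not increase $\Phi$ or affect the final profile. The profile now exceeds the chord by a tent of height $m$. So $D=y-f_-$ on $(k-a,k)$ and $D=y+f_+$ on $(k,k+b)$, and both values lie in $[0,1]$. Replacing them by $y$ lowers $\Phi$ by exactly \eqref{eq:drop}.
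\end{proof}

\subsection{Paying for a Cut}

\begin{lemma}\label{lem:pay}
For every small $\delta>0$ there is a $K=K(\delta)$ with the following property. For any $\eta>0$, let
\[
\Lambda(z,y)=\frac{z^2}2\,g\Big(\frac{2(y/\eta+K)}{z^2}\Big).
\]
Then every chord cut of depth $m$ lowers $\Phi$ by at least $(1-O(\delta))m-\eta$. The implied constant is absolute.
\end{lemma}

\begin{proof}
Let $F(X,Y)=Xg(Y/X)$, with $F(0,Y)=0$. Its partial derivatives are $F_X=\sigma(Y/X)>0$ and $F_Y=g'(Y/X)>0$. So $\Lambda(z,y)=F(z^2/2,\,y/\eta+K)$ is nondecreasing in each variable, and Lemma~\ref{lem:potential} applies. We use its notation, and put
\[
Y=y/\eta+K,\qquad u=2Y/k^2.
\]

For $0<z_1<z_2$, let $Z[z_1,z_2]$ be the random variable whose reciprocal is uniform on $[1/z_2,1/z_1]$. Let $Z[0,z_2]=0$. This variable is stochastically nondecreasing in both endpoints, and its second moment is $z_1z_2$. Put $Z_+=Z[k,k+b]$ and $Z_-=Z[k-a,k]$. Rescaling the inner integrals shows that \eqref{eq:drop} equals $\int_0^mJ(v)\,dv$, where
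\begin{gather*}
J(v)=\frac1k\,\E\Big[F\big(Z_+^2/2,\,Y+p_+\big)-F\big(Z_-^2/2,\,Y-p_-\big)\Big],\\
p_+=\frac{v(k+b)}{b\eta},\qquad p_-=\frac{v(k-a)}{a\eta}.
\end{gather*}
This expression can only decrease if we reduce $p_\pm$ or shrink the intervals of $Z_\pm$ towards $k$.

\textbf{Case 1:} $u\ge8/\delta$. Reduce $p_\pm$ to $0$ and shrink both intervals to length $1$. For $z\le k+1\le2k$ we have $2Y/z^2\ge2/\delta$. As $\sigma(u')=1-2/u'$ on $I_1$, this gives $F_X(z^2/2,Y)\ge1-\delta$. Hence
\[
J(v)\ge(1-\delta)\,\frac{k(k+1)-k(k-1)}{2k}=1-\delta,
\]
which suffices.

\textbf{Case 2:} $u<8/\delta$. By Proposition~\ref{prop:g}(b,c), there is $c_\delta>0$ with $\sigma(u)\ge c_\delta\sqrt u$ and $g'(u)\ge c_\delta/\sqrt u$ throughout this range. Take $K=2/(\delta c_\delta)^2$. Since $k=\sqrt{2Y/u}$ and $Y\ge K$,
\begin{equation}\label{eq:big}
\sigma(u)\,\delta k/2\ge1\qquad\text{and}\qquad g'(u)\,\delta Y/k\ge1.
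\end{equation}
Reduce $p_\pm$ to $p'_\pm=\min(p_\pm,\delta Y)$, and shrink the intervals to lengths $a'=\min(a,\delta k)$ and $b'=\min(b,\delta k)$. The arguments of $F$ now lie in a box whose coordinates are within a factor $1+O(\delta)$ of $(k^2/2,Y)$. By Proposition~\ref{prop:g}(c), both partial derivatives vary by a factor $1+O(\delta)$ on this box. Therefore
\[
J(v)\ge(1-O(\delta))\Big(\sigma(u)\,\frac{a'+b'}2+g'(u)\,\frac{p'_++p'_-}k\Big).
\]

If any of the four truncations is active, the last factor is at least $1$ by \eqref{eq:big}. Otherwise it equals $\sigma(u)\frac{a+b}2+\zeta v/\eta$, where $\zeta=g'(u)(1/a+1/b)$. In either case, Proposition~\ref{prop:g}(d) gives
\[
J(v)\ge(1-O(\delta))\Big(1-\big(\sqrt{2\zeta}-\zeta v/\eta\big)_+\Big).
\]
Since $\int_0^\infty(\sqrt{2\zeta}-\zeta v/\eta)_+\,dv=\eta$, integrating over $[0,m]$ proves the lemma.
\end{proof}

Summing over a sequence of cuts gives, for every profile $W$,
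\begin{equation}\label{eq:master}
(1-O(\delta))\,V_t(W)\le\eta t+\Phi(W).
\end{equation}

\subsection{Finishing the Proof}

We now complete the proof of Theorem~\ref{thm:main}.

\paragraph{The limit curve.}
For $W_0$ we have $D=1$ on $(1,\infty)$. Substituting $z=ns$ gives
\[
\Phi(W_0)\le\frac n2\int_0^1\!\!\int_0^1\Big(g\big(\theta(y+K\eta)/s^2\big)+g\big(\theta(y+K\eta)\big)\Big)\,dy\,ds.
\]
As $g$ is positive and concave, for all $c,\eps>0$ we have
\[
\int_0^1g(c(y+\eps))\,dy\le\int_0^{1+\eps}g(cy)\,dy\le(1+\eps)^2\int_0^1g(cy)\,dy.
\]
If $y$ and $s$ are independent and uniform on $[0,1]$, then $\Pr[y/s^2\le v]=v/3$ for $v\le1$, and $\Pr[y/s^2>v]=\frac23v^{-1/2}$ for $v\ge1$. So an equal mixture of the laws of $y/s^2$ and $y$ is the law of $\xi$. We conclude that
\[
\Phi(W_0)\le(1+K\eta)^2\,nq(\theta).
\]

Suppose that $t/\ln n\to\infty$. Taking an arbitrarily small fixed $\eta$ in \eqref{eq:price} shows that $n\beta(t/n^3)=o(t)$. Now choose $\eta$ to attain the infimum in \eqref{eq:price} within a factor $1+o(1)$. Then $\eta t=o(t)$, so $K\eta\to0$ for fixed $\delta$. By \eqref{eq:master},
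\[
B(n,t)\le(1+O(\delta)+o(1))\,n\beta(t/n^3).
\]
Let $\delta\to0$. Together with Theorem~\ref{thm:lower} and Proposition~\ref{prop:beta}, this proves all of Theorem~\ref{thm:main} except \eqref{eq:long}.

\paragraph{Very long games.}
Write $|W|=\sum_{k<n}W(k)$ and $\Delta_t(W)=|W|-V_t(W)$, so that $\Delta_t(W_0)=n-1-B(n,t)$. By Theorem~\ref{thm:dual},
\[
\Delta_t(W)=\min_x\sum_{k=1}^{n-1}W(k)\big(1-(x_{(k)}-x_{(k+1)})\big),
\]
where $x$ ranges over the compact states reachable in $t$ rounds against the greedy emptier. Hence $\Delta_t(W)$ is nonnegative, and it is nondecreasing and homogeneous in $W$.

Let $P(k)=1-(1-k/n)^2$ and $f(t)=\Delta_t(P)/(2n)\in[0,1]$. Every profile satisfies $W(k)\ge W(n)k/n\ge|W|P(k)/(2n)$, and so $\Delta_t(W)\ge|W|f(t)$.

We claim that $f(s+t)\ge f(s)f(t)$. Take an optimal sequence for $V_{s+t}(P)$. Suppose that its first $s$ chord cuts have total depth $d$ and end at the profile $W$. Then $d\le|P|-|W|$ and $d\le V_s(P)$, so
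\[
\Delta_{s+t}(P)\ge(|P|-d-|W|)+\Delta_t(W)\ge(|P|-d)f(t)\ge\Delta_s(P)f(t).
\]
This proves the claim.

Fix an integer $\tau\ge1$ and put $\theta=3e^{3\tau+1}$. For the profile $P$ we have $|P|/n\to2/3$, and $D(ns)\to s^2$ for $0<s<1$. For fixed $\delta$, bounded convergence gives $\Phi(P)/n\to\frac23\int_0^1g(\theta y)\,dy$. Apply \eqref{eq:master} and let $\delta\to0$. Since $1-g(u)=1/u$ for $u\ge3$,
\[
\liminf_{n\to\infty}2f(\tau n^3)\ge\frac2{3\theta}\int_0^\theta(1-g(u))\,du-\frac{2\tau}\theta\ge\frac2{3\theta}.
\]
Thus $f(\tau n^3)\ge e^{-3\tau-4}$ for all large $n$. For these $n$ and every $t$,
\[
n-1-B(n,t)\ge\Delta_t(P)\ge2n\exp\big(-(3\tau+4)\lceil t/(\tau n^3)\rceil\big).
\]
As $\tau$ is arbitrary, this and Theorem~\ref{thm:warm} prove \eqref{eq:long}. \qed

\section{Analyzing Games of Logarithmic Length}\label{sec:short}

When $t=O(\ln n)$ the price $\eta$ no longer tends to $0$, and wide cuts matter. For the shortest games, another choice of $\Lambda$ shows that chords through the origin are essentially optimal.

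\begin{proposition}\label{prop:shortest}
If $1\le t\le\frac54\ln n$, then $|B(n,t)-t(1-n^{-1/t})|\le2n^{-1/t}$.
\end{proposition}

\begin{proof}
Let $\lambda=(\ln n)/t\ge4/5$ and $\psi=e^{-\lambda}<1/2$. Put $k_i=\lceil n^{i/t}\rceil$, and make the chord cuts over $[0,k_1],\dots,[0,k_t]$ in this order. The $i$-th has depth $1-k_{i-1}/k_i\ge1-\psi-\psi^i$. This gives the lower bound.

For the upper bound, set
\[
G=(1+\lambda)\psi,\qquad\eta=1-G,\qquad c=1/(1+\lambda),\qquad\Lambda(z,y)=cz\,\mathbf 1_{y>\eta}.
\]
Then $\Phi(W_0)=\psi(\ln n+1)$, so $\eta t+\Phi(W_0)=t(1-\psi)+\psi$. It remains to show that \eqref{eq:drop} is at least $m-\eta$.

\textbf{Case 1:} $y\le\eta$. Put $\nu=\ln(1+b/k)$. Then $m=f_+(1-e^{-\nu})$, and \eqref{eq:drop} is at least $c\nu(f_+-\eta)_+$. So we need $f(1-e^{-\nu})-c\nu(f-\eta)_+\le\eta$ for $0\le f\le1$. This is clear for $f\le\eta$. On $[\eta,1]$ the left side is affine in $f$. At $f=1$ it equals $1-e^{-\nu}-\psi\nu$, whose maximum over $\nu$ is $\eta$.

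\textbf{Case 2:} $y>\eta$. Then $a<k$, and \eqref{eq:drop} equals
\[
-cf_+\ln(1-m/f_+)-c\min(f_-,y-\eta)\ln(1+m/f_-).
\]
The function $-f\ln(1-m/f)$ decreases in $f$, and $f\ln(1+m/f)$ increases in $f$. Since $m<f_+\le1-y$, the expression is at least
\[
-c(1-y)\ln\Big(1-\frac m{1-y}\Big)-c(y-\eta)\ln\Big(1+\frac m{y-\eta}\Big).
\]
This is $cG$ times the relative entropy between Bernoulli laws with means $(y-\eta)/G$ and $(y-\eta+m)/G$. By Pinsker's inequality, that entropy is at least $2(m/G)^2$. Hence \eqref{eq:drop} is at least $2cm^2/G\ge m-G/(8c)$.

Finally, $G/(8c)\le\eta$ is equivalent to $(1+\lambda)(9+\lambda)\le8e^\lambda$. This holds at $\lambda=4/5$, where $17.64<17.8<8e^{4/5}$, and the right side grows faster from there on.
\end{proof}

For longer games we split $[1,n]$ into blocks. Let $\ell_0=1$ and define
\begin{equation}\label{eq:Cstar}
C^*(L,t)=\sup\sum_{i=1}^t\Big(\min_{0\le j<i}\ell_j(z_i)-\ell_i(z_i)\Big)_+,
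\end{equation}
where the supremum is over lines $\ell_1,\dots,\ell_t$ and real points $z_1,\dots,z_t\in[1,e^L]$. The same expression with $z_i\in[n]$ is $C(n,t)$. Let $\gamma_L$ be the least concave function on $[0,\infty)$ with $\gamma_L(t/L)\ge C^*(L,t)/L$ for all integers $t\ge0$. Note that $0\le\gamma_L(\alpha)\le\alpha$.

\begin{proposition}\label{prop:limit}
The limit $\gamma(\alpha)=\lim_{L\to\infty}\gamma_L(\alpha)$ exists for each $\alpha>0$, and $B(n,t)/\ln n\to\gamma(\alpha)$ whenever $t/\ln n\to\alpha$. For every $L\ge2$,
\[
\frac{L-1}{L+\ln L}\,\gamma_L(\alpha)\le\gamma(\alpha)\le\gamma_L(\alpha).
\]
\end{proposition}

\begin{proof}
Fix $L$ and let $t/\ln n\to\alpha$. We show that every limit point of $C(n,t)/\ln n$ obeys the two displayed bounds. All the claims then follow by letting $L\to\infty$, since $|B-C|\le1$.

For the upper bound, cover $[1,n]$ by $N=\lceil(\ln n)/L\rceil$ blocks $[e^{jL},e^{(j+1)L}]$. Assign each index $i$ to a block containing $z_i$, and say that block $j$ receives $t_j$ indices. Dropping the lines of other blocks from each minimum only increases the sum. Rescaling each block gives
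\[
C(n,t)\le\sum_jC^*(L,t_j)\le NL\,\gamma_L\big(t/(NL)\big).
\]

For the lower bound, put $Z_j=(Le^L)^j$ and $N=\lfloor(\ln n)/(L+\ln L)\rfloor$. Use the blocks $[Z_j,Z_je^L]$ for $j=0,\dots,N-1$, in this order. Fix $\delta>0$. By the definition of $\gamma_L$, some mixture of two solutions of \eqref{eq:Cstar} has mean length $\alpha L$ and mean value at least $L\gamma_L(\alpha)-\delta$. Place rescaled copies of these two solutions in the blocks, in the proportions of the mixture. This uses $N\alpha L+O(1)$ lines, which is at most $t$ for large $n$.

In block $j$, replace each line $\ell$ by $(1-1/L)\ell(z)+z/Z_{j+1}$. The new lines are at least $1$ on all later blocks, so they do not affect those blocks. The same replacement would turn $\ell_0$ into a line that is at most $1$ on block $j$. Hence every term of the sum keeps at least a $1-1/L$ fraction of its value.

Now round each $z_i$ up to an integer. A positive term has $\ell_i(z_i)\le1$, so its line has slope at most $1/z_i$, and the term loses at most $1/z_i$. The total loss is $O(\sum_j1/Z_j)=O(1)$. Thus
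\[
C(n,t)\ge(1-1/L)\,N\,(L\gamma_L(\alpha)-\delta)-O(1).
\]
Letting $n\to\infty$ and then $\delta\to0$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
As a limit of concave functions, $\gamma$ is concave, and hence continuous on $(0,\infty)$. Proposition~\ref{prop:shortest} gives its values for $\alpha\le5/4$. Since $\gamma$ is nondecreasing, it is positive. Proposition~\ref{prop:limit} now gives the asymptotic formula when $t/\ln n$ has a positive limit, and Proposition~\ref{prop:shortest} gives it when $t/\ln n\to0$. The general case follows by passing to subsequences.

Given $\alpha_i\to\infty$, choose $n_i$ so large that $t_i=\lceil\alpha_i\ln n_i\rceil$ satisfies $\ln t_i=o(\ln n_i)$ and $B(n_i,t_i)\sim\gamma(\alpha_i)\ln n_i$. Theorem~\ref{thm:main} then gives $\gamma(\alpha_i)\sim(2\alpha_i/9)^{1/3}$.
\end{proof}

\appendix

\section{Propositions on the Limit Curve}\label{sec:app}

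\begin{proof}[Proof of Proposition~\ref{prop:g}]
Cauchy's mean value theorem gives $\sqrt a<3s_a<\sqrt{a+1}$. In particular, the $s_a$ increase.

The tangent to $g_a$ at $u=a^{-3/2}/s$ has slope $s^2$ and intercept $1/a-2sa^{-3/2}$. This intercept exceeds the one for $a+1$ exactly when $s<s_a$, and the two agree at $s=s_a$. So the function that equals $g_a$ on each $I_a$ and is affine on the gaps is concave, increasing and continuously differentiable. Its tangent of slope $s^2$ has intercept
\begin{equation}\label{eq:intercept}
\max_{a\ge1}\big(1/a-2sa^{-3/2}\big)>0.
\end{equation}
Each of its tangents therefore lies above every $g_a$, and so does the function itself. Any concave majorant of the $g_a$ is at least as large, so this function is $g$. Its values lie in $(0,1)$, and $\sigma(u)$ is given by \eqref{eq:intercept} with $s=\sqrt{g'(u)}$.

On $I_a$ we have $a^2u=\sqrt a/s$ for some $s\in[s_{a-1},s_a]$, which gives (a).

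On $I_a$ and the gap below it, as $a\to\infty$, we have $u\sim3/a^2$, $g'\sim a/9$ and $\sigma\sim1/(3a)$. This gives (b).

On the gaps, $g'$ and $\sigma$ are constant. On $I_a$, the derivatives of their logarithms with respect to $\ln u$ are $-2$ and $2/(a^2u-2)$. The latter lies in $(0,17)$ by (a). This gives (c).

Finally, \eqref{eq:intercept} gives $a\sigma\ge1-2s/\sqrt a$ and $b\sigma\ge1-2s/\sqrt b$. Averaging these and using $a^{-1/2}+b^{-1/2}\le\sqrt{2(1/a+1/b)}$ gives (d).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:beta}]
By Proposition~\ref{prop:g}(b), $g(u)\sim2\sqrt{u/27}$ as $u\to0$. So, as $\theta\to0$, the first integral in \eqref{eq:beta} is $O(\sqrt\theta)$. The second is
\[
\frac{\sqrt\theta}2\int_\theta^\infty g(u)u^{-3/2}\,du\sim\sqrt{\theta/27}\,\ln(1/\theta).
\]
This gives the estimate for $q$.

Let $\tau\to0$. The choice $\theta=\tau^{2/3}$ shows that $\beta(\tau)\le\tau^{1/3-o(1)}$. Hence every near-minimizer in \eqref{eq:beta} has $\theta=\tau^{2/3+o(1)}$. In that range $q(\theta)\sim A\sqrt\theta$, where $A=\frac23\ln(1/\tau)/\sqrt{243}$. The minimum of $2\tau/\theta+A\sqrt\theta$ is attained in the same range, and equals
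\[
3(\tau A^2/2)^{1/3}=(2\tau/81)^{1/3}\ln^{2/3}(1/\tau).
\]

The function $u^2g'(u)$ is constant on each $I_a$ and increases on the gaps. So $g(u)$ is a convex function of $1/u$, and $2\tau/\theta+q(\theta)$ is a convex function of $1/\theta$. Any stationary point is therefore a global minimum. Put $c_0=\int_0^{u_*}(1-g)$. For $\theta\ge u_*$,
\[
\frac{2\tau}\theta+q(\theta)=1+\frac2{3\theta}\Big(3\tau-\frac16-c_0-\ln\frac\theta{u_*}\Big).
\]
This is stationary at $\theta=u_*\exp(3\tau+5/6-c_0)$, where it equals $1-2/(3\theta)=1-\kappa e^{-3\tau}$. Concavity of $g$ gives $c_0\le(u_*+1)/2<11/6$, so this $\theta$ exceeds $u_*$ whenever $\tau\ge1/3$.

Finally, $\beta$ is an infimum of increasing affine functions, so it is concave and nondecreasing. It is strictly increasing for $\tau\ge1/3$, and hence everywhere by concavity.
\end{proof}

\end{document}
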